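\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tI}{\widetilde I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\MP}{Mar\v{c}enko--Pastur}

\title{A short proof of the limit theorem for eigenvalues of\\
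sample correlation matrices from heavy-tailed populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ observations from a $p$-dimensional population whose coordinates are iid, symmetric and regularly varying with index $\alpha\in(0,2)$, and let $p/n\to\gamma\in(0,\infty)$. Heiny and Yao showed that the eigenvalue distribution of the sample correlation matrix converges in probability to the $\alpha$-heavy \MP\ law, which they specified by its moments. We give a short, self-contained proof of their theorem, including the moment formula, and obtain almost sure convergence. One further truncation removes the symmetry assumption.

The squared entries of a normalized row form a probability vector. Sampling from these vectors turns the contribution of each path to a moment into a probability. As a result, the proof of convergence needs no shortening of paths, no enumeration of graphs and no variance computation.
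\end{abstract}

\noindent\emph{MSC subject classifications:} Primary 60B20; secondary 60F15, 60G70.

\noindent\emph{Keywords:} Sample correlation matrix, limiting spectral distribution, method of moments, infinite variance, self-normalization.

\section{Introduction}\label{sec:intro}

Let $\X=(X_{it})$ be a $p\times n$ data matrix whose entries are independent copies of a real random variable $\xi$. Its sample correlation matrix is
\[
 \bfR=\bfR_n=\Y\Y',\qquad \Y=(Y_{it}),\qquad
 Y_{it}=\frac{X_{it}}{\sqrt{X_{i1}^2+\cdots+X_{in}^2}}\,.
\]
We work in the regime
\begin{equation}\label{Cgamma}
 p=p_n,\qquad p/n\to\gamma\in(0,\infty)\quad\text{as } n\to\infty,
 \tag{$C_\gamma$}
\end{equation}
and study the empirical spectral distribution (ESD) $F_{\bfR}=p^{-1}\sum_{i=1}^p\delta_{\lambda_i(\bfR)}$, where $\lambda_1(\bfR)\ge\cdots\ge\lambda_p(\bfR)$ are the eigenvalues.

For centered $\xi$ with finite variance, Jiang \cite{Jiang} showed that $F_{\bfR}$ tends to the \MP\ (MP) law, as the ESD of the standardized sample covariance matrix does \cite{MP}. Heiny and Mikosch \cite{HM} extended this result to the condition $n\E[Y_{11}^4]\to0$, and they introduced a path-shortening algorithm for the traces of powers of $\bfR$.

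The picture changes when $\xi$ is regularly varying with index $\alpha\in(0,2)$, meaning that
\begin{equation}\label{eq:rv}
 \P(|\xi|>x)=x^{-\alpha}L(x),\qquad x>0,
\end{equation}
with $L$ slowly varying at infinity. For symmetric $\xi$, Heiny and Yao \cite[Theorem~2.1]{HY} proved that $F_{\bfR}$ converges weakly in probability to a new distribution $H_{\alpha,\gamma}$, the \emph{$\alpha$-heavy MP law}. Their proof combines path-shortening, counts of set partitions, refinements of partitions, a variance bound based on pairs of graphs, and a moment formula of Albrecher and Teugels \cite{AT}.

Two recent papers take an analytic point of view. Dong, Heiny and Yao \cite{DHY} represent $H_{\alpha,\gamma}$ implicitly through resolvents and show that it has no atoms away from the origin. Heiny and Louvaris \cite{HL} prove convergence in probability for $p=n$, with a tail balance condition in place of symmetry. They construct an operator on a normalized Poisson weighted infinite tree and build on the local weak convergence results of \cite{BCC}.

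An earlier and more general result should also be mentioned. Benaych-Georges and Cabanal-Duvillard \cite[Theorem~2.6]{BC} treat infinitely divisible matrix ensembles built from exchangeable vectors, by means of cumulants and hypergraphs. For symmetric $\xi$, the existence of a limit for $F_{\bfR}$ can be deduced from their theorem and the formula in \cite{AT}, after Poissonizing the number of rows.

\subsection*{About this paper}

We prove the theorem of Heiny and Yao directly, without using any of the results above. The limiting moments appear as a single sum over trees. We need neither to list these trees nor to estimate their number: if column indices are drawn at random from the probability vectors $(Y_{it}^2)_{t\le n}$, then all trees belonging to one sequence of row indices together account for one conditional probability. This gives Carleman's condition at once. The reductions of \cite{HM,HY} play no part in the convergence. They appear only when we check that our expression for the moments equals the one in \cite{HY}.

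Several ingredients are borrowed. Selecting trees by comparing numbers of vertices and edges is the classical step of the moment method. It is used for heavy tails in \cite{Zakharevich,BC} and in \cite[Section~4.3]{HY}. Lemma~\ref{lem:row} is the formula of \cite{AT}, and our proof is a short version of the Laplace transform argument of \cite{FJT,AT}. Concentration through interlacing and bounded differences is due to Guntuboyina and Leeb \cite{GL}. What we add is the direct route through these ingredients, the sampling argument, and the extension to arbitrary signs.

Section~\ref{sec:main} states the results. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:moments}--\ref{sec:completion}. Section~\ref{sec:nonsym}, which is not needed for that proof, removes the symmetry assumption.

\section{Main results}\label{sec:main}

\subsection{The $\alpha$-heavy MP laws}

We write $a=\alpha/2\in(0,1)$, $[m]=\{1,\ldots,m\}$ and $(m)_s=m(m-1)\cdots(m-s+1)$. For positive integers $k_1,\ldots,k_d$ with sum $N$, put
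\begin{equation}\label{eq:phi}
 \phi(k_1,\ldots,k_d)=a^{d-1}\,\frac{\Gamma(d)}{\Gamma(N)}
 \prod_{j=1}^d\frac{\Gamma(k_j-a)}{\Gamma(1-a)}\,.
\end{equation}
This is the partition probability function of the Poisson--Dirichlet$(a,0)$ law \cite{Pitman}, although we will not use this fact.

A \emph{path} is a finite sequence $I=(i_1,\ldots,i_k)$ of positive integers, and we set $i_{k+1}=i_1$. It is \emph{canonical} if its values make their first appearances in the order $1,2,3,\ldots$. Every path is a relabeling of exactly one canonical path. Let $\cC_{r,k}$ be the set of canonical paths of length $k$ with $r$ distinct values.

Two paths $I$ and $T=(t_1,\ldots,t_k)$ define the closed walk
\[
 i_1\to t_1\to i_2\to t_2\to\cdots\to i_k\to t_k\to i_1 .
\]
Here the values of $I$ (rows) and those of $T$ (columns) are regarded as vertices of two different kinds. Let $\Delta(I,T)$ be the simple bipartite graph traced by the walk, and let $m_{it}$ be the number of times the edge $(i,t)$ is crossed. We write $t\sim i$ if $(i,t)$ is an edge. If $\Delta(I,T)$ is a tree, each edge is crossed equally often in the two directions, so every $m_{it}$ is even.

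For $I\in\cC_{r,k}$, let $\cT(I)$ be the set of canonical $T$ for which $\Delta(I,T)$ is a tree. Define
\begin{equation}\label{eq:mu}
 w(I)=\sum_{T\in\cT(I)}\ \prod_{i=1}^r\phi\big((m_{it}/2)_{t\sim i}\big),
 \qquad
 \mu_k(\alpha,\gamma)=\sum_{r=1}^k\gamma^{r-1}\sum_{I\in\cC_{r,k}}w(I).
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{Cgamma}, and let $\xi$ be symmetric and satisfy \eqref{eq:rv} with $\alpha\in(0,2)$. There is exactly one probability measure $H_{\alpha,\gamma}$ on $\R$ with moments $\mu_k(\alpha,\gamma)$, $k\ge1$, and almost surely $F_{\bfR_n}$ converges weakly to $H_{\alpha,\gamma}$. The moments coincide with those in \cite[(5.1)]{HY}, which are reproduced in \eqref{eq:HY} below.
\end{theorem}

\subsection{Non-symmetric populations}

Heiny and Yao expected symmetry to be unnecessary \cite[Remark~3.6]{HY}. This is true, and neither centering nor tail balance is required.

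\begin{theorem}\label{thm:nonsym}
Assume \eqref{Cgamma}, and let $\xi$ be any real random variable satisfying \eqref{eq:rv} with $\alpha\in(0,2)$. Then, almost surely, $F_{\bfR_n}$ converges weakly to $H_{\alpha,\gamma}$.
\end{theorem}

If a row of $\X$ vanishes, we fill the corresponding row of $\Y$ with independent symmetric entries $\pm n^{-1/2}$. Since $\sum_n p_n\P(\xi=0)^n<\infty$, this convention is almost surely used for only finitely many $n$. With it, the rows $\y_1',\ldots,\y_p'$ of $\Y$ are iid unit vectors with exchangeable coordinates. For symmetric $\xi$, their law is also invariant under a change of sign of any coordinate.

\section{Method of moments for $\bfR$}\label{sec:moments}

Let $\bfP_i=\y_i\y_i'$ be the projection onto the $i$th row. Since $\Y'\Y=\bfP_1+\cdots+\bfP_p$, the $k$th moment of $F_{\bfR}$ is $m_k=p^{-1}\tr(\bfP_1+\cdots+\bfP_p)^k$. Grouping the terms by their canonical paths gives
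\begin{equation}\label{eq:Emk}
 \E[m_k]=\sum_{r=1}^k\frac{(p)_r}{p}\sum_{I\in\cC_{r,k}}F(I),
 \qquad F(I)=\E\big[\tr(\bfP_{i_1}\cdots\bfP_{i_k})\big].
\end{equation}

\subsection*{Outline of the proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:row} gives the moments of one row. From it, Proposition~\ref{prop:F} obtains $n^{r-1}F(I)\to w(I)\le1$. This yields the convergence of $\E F_{\bfR}$, and the independence of the rows then yields that of $F_{\bfR}$.

\subsection*{Moments of one row}

\begin{lemma}\label{lem:row}
Under \eqref{eq:rv}, for all positive integers $k_1,\ldots,k_d$,
\[
 \lim_{n\to\infty}n^d\,\E\big[Y_{11}^{2k_1}\cdots Y_{1d}^{2k_d}\big]=\phi(k_1,\ldots,k_d).
\]
\end{lemma}

\begin{proof}
For $u>0$ and $k\ge1$, put $h(u)=1-\E[e^{-u\xi^2}]$ and $g_k(u)=\E[(u\xi^2)^ke^{-u\xi^2}]$. The tail $G(x)=\P(\xi^2>x)$ is regularly varying with exponent $-a>-1$. Karamata's Abelian theorem \cite[Section~1.7]{BGT} therefore gives, for $j\ge0$,
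\[
 \int_0^\infty x^je^{-x}G(x/u)\dint x\sim\Gamma(j+1-a)\,G(1/u),\qquad u\downarrow0 .
\]
Apply $\E[\psi(u\xi^2)]=\int_0^\infty\psi'(x)G(x/u)\dint x$ to $\psi(x)=1-e^{-x}$ and to $\psi(x)=x^ke^{-x}$. We get $h(u)\sim\Gamma(1-a)G(1/u)$ and $g_k(u)\sim a\Gamma(k-a)G(1/u)$. In particular $uh'(u)=g_1(u)\sim ah(u)$. Hence, with $N=k_1+\cdots+k_d$,
\begin{equation}\label{eq:small}
 \frac1{\Gamma(N)\,u}\prod_{j=1}^dg_{k_j}(u)\sim
 \frac{\phi(k_1,\ldots,k_d)}{\Gamma(d)}\,h(u)^{d-1}h'(u),\qquad u\downarrow0 .
\end{equation}

Now use $x^{-N}=\Gamma(N)^{-1}\int_0^\infty u^{N-1}e^{-ux}\dint u$ with $x=X_{11}^2+\cdots+X_{1n}^2$. Up to an error of at most $\P(\xi=0)^n$,
\[
 \E\big[Y_{11}^{2k_1}\cdots Y_{1d}^{2k_d}\big]
 =\int_0^\infty(1-h(u))^{n-d}\,\frac1{\Gamma(N)\,u}\prod_{j=1}^dg_{k_j}(u)\dint u .
\]
For $n=d$ this integral is at most $1$. So for fixed $\eta>0$ the range $u>\eta$ contributes at most $(1-h(\eta))^{n-d}$, which is exponentially small. On $(0,\eta)$ we use \eqref{eq:small}, substitute $v=h(u)$, and note that
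\[
 n^d\int_0^{h(\eta)}(1-v)^{n-d}v^{d-1}\dint v\to\Gamma(d),\qquad n\to\infty .
\]
The relative error in \eqref{eq:small} on $(0,\eta)$ tends to zero with $\eta$, which proves the lemma.
\end{proof}

\section{The limit of $F(I)$}\label{sec:F}

\begin{proposition}\label{prop:F}
Under the assumptions of Theorem~\ref{thm:main}, every $I\in\cC_{r,k}$ satisfies
\[
 \lim_{n\to\infty}n^{r-1}F(I)=w(I)\le1 .
\]
\end{proposition}

\begin{proof}
\emph{The limit.} Expanding the trace and using the independence of the rows, we have $F(I)=\sum_{T\in[n]^k}f(I,T)$, where
\begin{equation}\label{eq:f}
 f(I,T)=\E\Big[\prod_{j=1}^kY_{i_jt_j}Y_{i_{j+1}t_j}\Big]
 =\prod_{i=1}^r\E\Big[\prod_{t\sim i}Y_{it}^{m_{it}}\Big].
\end{equation}
Fix one of the finitely many canonical $T$. Suppose that it has $s$ values and that $\Delta(I,T)$ has $e$ edges. Its $(n)_s$ relabelings in $[n]^k$ all give the same value of $f$. This value is zero if some $m_{it}$ is odd, by symmetry. Otherwise Lemma~\ref{lem:row} gives
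\begin{equation}\label{eq:order}
 n^{r-1}(n)_s\,f(I,T)\sim n^{r+s-1-e}\prod_{i=1}^r\phi\big((m_{it}/2)_{t\sim i}\big).
\end{equation}
The graph is connected and has $r+s$ vertices, so $e\ge r+s-1$, with equality exactly for trees. Thus $n^{r-1}F(I)\to w(I)$, and only trees contribute.

\emph{The bound.} Given $\Y$, draw columns $\tau_1,\ldots,\tau_k$ independently, taking $\tau_j$ from row $i_j$:
\[
 \P(\tau_j=t\mid\Y)=Y_{i_jt}^2,\qquad t\in[n].
\]
Unconditionally, each $\tau_j$ is uniform on $[n]$, and the families of draws from different rows are independent. On a tree, exactly half of the crossings of each edge go from the row to the column. Therefore, with $\tau=(\tau_1,\ldots,\tau_k)$,
\[
 f(I,T)=\E\Big[\prod_{j=1}^kY_{i_jt_j}^2\Big]=\P(\tau=T)
 \qquad\text{whenever $\Delta(I,T)$ is a tree.}
\]
Summing over these $T$ gives $w(I)=\lim_n n^{r-1}\,\P(\Delta(I,\tau)\text{ is a tree})$.

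Let $u_i$ and $v_i$ be the first and the last position of the value $i$ in $I$. A closed walk on a tree rooted at row $1$ first enters row $i\ge2$ from its parent, and it last leaves that row towards its parent. So $\Delta(I,\tau)$ can be a tree only on the event
\[
 A=\{\tau_{v_i}=\tau_{u_i-1}\ \text{ for } i=2,\ldots,r\}.
\]
Reveal the draws row by row. Since $I$ is canonical, $\tau_{u_i-1}$ is drawn from one of the rows $1,\ldots,i-1$, whereas $\tau_{v_i}$ is uniform and independent of all draws from those rows. Each of the $r-1$ equalities thus has conditional probability $1/n$, and $\P(A)=n^{1-r}$. It follows that
\[
 w(I)=\lim_{n\to\infty}\P\big(\Delta(I,\tau)\text{ is a tree}\mid A\big)\le1 .\qedhere
\]
\end{proof}

\section{Completion of the proof of Theorem~\ref{thm:main}}\label{sec:completion}

By \eqref{eq:Emk} and Proposition~\ref{prop:F}, the moments $\E[m_k]$ of the probability measure $\E F_{\bfR_n}$ converge to $\mu_k=\mu_k(\alpha,\gamma)$. Canonical paths of length $k$ lie in $[k]^k$, so
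\[
 0<\mu_k\le\big(k\max(1,\gamma)\big)^k
 \qquad\text{and}\qquad
 \sum_{k\ge1}\mu_{2k}^{-1/(2k)}=\infty .
\]
This is Carleman's condition. By the moment convergence theorem \cite[Appendix~B]{BS}, exactly one probability measure $H_{\alpha,\gamma}$ has the moments $\mu_k$, and $\E F_{\bfR_n}\to H_{\alpha,\gamma}$ weakly.

Write $F_{\bfR}(x)$ for the distribution function of $F_{\bfR}$. Changing one row of $\Y$ leaves a principal submatrix of $\bfR$ of order $p-1$ unchanged. By Cauchy's interlacing theorem, it therefore changes $F_{\bfR}(x)$ by at most $1/p$. The $p$ rows are independent, so the bounded differences inequality \cite{McD} gives
\begin{equation}\label{eq:conc}
 \P\big(|F_{\bfR}(x)-\E F_{\bfR}(x)|\ge\varepsilon\big)\le2e^{-2p\varepsilon^2},
 \qquad x\in\R,\ \varepsilon>0 .
\end{equation}
Apply the Borel--Cantelli lemma at a countable dense set of continuity points of $H_{\alpha,\gamma}$. This shows that almost surely $F_{\bfR_n}\to H_{\alpha,\gamma}$ weakly.

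\begin{remark}
Since $\E\int_K^\infty x^k\dint F_{\bfR}(x)\le\E[m_{k+1}]/K$, we also get $m_k\to\mu_k$ in probability. This is the input for the tail index estimator in \cite{HY}.
\end{remark}

\subsection{Identification of the limiting moments}

It remains to match \eqref{eq:mu} with the formula of \cite{HY}, whose notation we recall. A path $I$ is shortened by repeating the following deletions for as long as possible:
\begin{itemize}
\item[(a)] delete an entry that equals its cyclic successor;
\item[(b)] delete an entry whose value occurs only once.
\end{itemize}
Let $\tI$ be the canonical form of the result. The order of the deletions plays no role in what follows.

The set $\cC_{r,k}^{(q)}$ consists of those $I\in\cC_{r,k}$ for which $\tI$ is nonempty and $q$ deletions of type (b) were made, so that $\tI$ has $r-q$ values. Let $\cT_s(\tI)$ be the set of $T\in\cT(\tI)$ with $s$ values, and let $t^\star(\tI)$ be the least $s\ge1$ with $\cT_{s+1}(\tI)=\emptyset$. Finally, $d_i$ is the degree of row $i$ in $\Delta(\tI,T)$, and $N_i=\sum_{t\sim i}m_{it}/2$ is the number of occurrences of $i$ in $\tI$. The $k$th moment in \cite[(5.1)]{HY} is
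\begin{equation}\label{eq:HY}
\begin{split}
 \beta_k(\gamma)+\frac1a\sum_{r=2}^{k-2}\gamma^{r-1}\sum_{q=0}^{r-2}
 &\Gamma(1-a)^{-r+q+1}\sum_{I\in\cC_{r,k}^{(q)}}\sum_{s=1}^{t^\star(\tI)}
 \Big(\frac{a}{\Gamma(1-a)}\Big)^s\\
 &\times\sum_{T\in\cT_s(\tI)}\ \prod_{i=1}^{r-q}\frac{\Gamma(d_i)}{\Gamma(N_i)}
 \prod_{(i,t)\in\Delta(\tI,T)}\Gamma\Big(\frac{m_{it}}2-a\Big),
\end{split}
\end{equation}
where $\beta_k(\gamma)=\sum_{r=1}^k\frac1r\binom{k}{r-1}\binom{k-1}{r-1}\gamma^{r-1}$ is the $k$th MP moment.

We have $\bfP_i^2=\bfP_i$ and $\E[\bfP_i]=n^{-1}\mathbf I_n$. So, for a path of length at least two, deletion (a) changes neither $r$ nor $F$, while deletion (b) lowers $r$ by one and multiplies $F$ by $n$. In both cases $w=\lim_n n^{r-1}F$ is unchanged. Since a path of length one has $w=1$, we conclude that $w(I)=1$ if $\tI$ is empty, and $w(I)=w(\tI)$ otherwise.

\emph{Paths with $\tI$ empty.} Call a path \emph{crossing} if it has a subsequence $(x,y,x,y)$ with $x\ne y$. Deletions neither create nor destroy this property. Every nonempty noncrossing path admits a deletion. Indeed, this is clear if no value repeats. Otherwise take two equal entries at minimal distance: either they are adjacent, or any value between them occurs only once. Hence $\tI$ is empty exactly when $I$ is noncrossing. The noncrossing paths in $\cC_{r,k}$ encode the noncrossing partitions of $[k]$ into $r$ blocks, of which there are $\frac1r\binom{k}{r-1}\binom{k-1}{r-1}$ \cite{Kreweras}. These paths contribute $\beta_k(\gamma)$ to \eqref{eq:mu}.

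\emph{Paths with $\tI$ nonempty.} Here $\tI$ has at least two values, each occurring at least twice. Thus $2\le r\le k-2$ and $0\le q\le r-2$. For $T\in\cT_s(\tI)$ the tree has $\sum_id_i=r-q+s-1$ edges, so \eqref{eq:phi} gives
\[
 \prod_{i=1}^{r-q}\phi\big((m_{it}/2)_{t\sim i}\big)
 =\frac{a^{s-1}}{\Gamma(1-a)^{r-q+s-1}}
 \prod_{i=1}^{r-q}\frac{\Gamma(d_i)}{\Gamma(N_i)}
 \prod_{(i,t)\in\Delta(\tI,T)}\Gamma\Big(\frac{m_{it}}2-a\Big).
\]
Multiplied by $\gamma^{r-1}$, this is the summand in \eqref{eq:HY}. The cutoff at $t^\star(\tI)$ omits nothing. In a tree with $s\ge2$ columns, two columns have a common neighbor, and merging them gives a tree with $s-1$ columns. So $\cT_s(\tI)$ is empty for all $s>t^\star(\tI)$.

Therefore \eqref{eq:mu} equals \eqref{eq:HY}, and Theorem~\ref{thm:main} is proved.\qed

\begin{example}
The only crossing canonical path of length at most four is $I=(1,2,1,2)$. Every column of $\Delta(I,T)$ is adjacent to both rows, so only the constant $T$ gives a tree, and $w(I)=\phi(2)^2=(1-a)^2$. Hence $\mu_k=\beta_k(\gamma)$ for $k\le3$ and $\mu_4=\beta_4(\gamma)+(1-\alpha/2)^2\gamma$, as in \cite{HY}.
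\end{example}

\section{Proof of Theorem~\ref{thm:nonsym} for non-symmetric populations}\label{sec:nonsym}

Lemma~\ref{lem:row} and \eqref{eq:conc} do not use symmetry, so it suffices to prove that $\E F_{\bfR_n}\to H_{\alpha,\gamma}$. We discard the small entries. Let $\Z=(Z_{it})$, where
\[
 Z_{it}=Y_{it}\,\mathbf 1_{\{|Y_{it}|>1/\log n\}},
 \qquad\text{and put}\qquad
 \delta_n=\E\sum_{t=1}^n(Y_{1t}^2-Z_{1t}^2).
\]

The probability measure $\nu_n(B)=n\E[Y_{11}^2\mathbf 1_{\{Y_{11}^2\in B\}}]$ on $[0,1]$ has $k$th moment tending to $\phi(k+1)$, by Lemma~\ref{lem:row}. This is the $k$th moment of the Beta$(1-a,a)$ law, so $\nu_n$ converges weakly to that law. The limit has no atom at $0$, and hence $\delta_n=\nu_n([0,(\log n)^{-2}])\to0$. Mirsky's inequality for singular values \cite{Mirsky} gives
\[
 \frac1p\,\E\sum_{i=1}^p\Big(\sqrt{\lambda_i(\Y\Y')}-\sqrt{\lambda_i(\Z\Z')}\Big)^2
 \le\frac1p\,\E\sum_{i,t}(Y_{it}-Z_{it})^2=\delta_n .
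\]
Testing against $\psi(\sqrt x)$, with $\psi$ bounded and Lipschitz, we see that it is enough to show $\E F_{\Z\Z'}\to H_{\alpha,\gamma}$.

The rows of $\Z$ are iid with exchangeable coordinates, so \eqref{eq:Emk} and \eqref{eq:f} hold with $\Z$ in place of $\Y$. For any positive integers $\ell_1,\ldots,\ell_d$,
\[
 (n)_d\,\E\prod_{j=1}^d|Z_{1j}|^{\ell_j}\le\E\Big(\sum_{t=1}^n|Z_{1t}|\Big)^d\le(\log n)^d,
\]
because $|Z_{1t}|\le\min(1,Y_{1t}^2\log n)$. The left-hand side of \eqref{eq:order}, computed for $\Z$, is thus $O(n^{r+s-1-e}(\log n)^e)$. It tends to zero unless the graph is a tree, whatever the parities of the $m_{it}$.

On a tree all $m_{it}$ are even. For positive integers $k_1,\ldots,k_d$ we have
\[
 0\le\prod_{j=1}^dY_{1t_j}^{2k_j}-\prod_{j=1}^dZ_{1t_j}^{2k_j}
 \le\prod_{j=1}^dY_{1t_j}^{2}-\prod_{j=1}^dZ_{1t_j}^{2},
\]
since either no factor is changed by the truncation or both $Z$-products vanish. Summing over distinct $t_1,\ldots,t_d$, and extending the sum on the right to all of $[n]^d$, yields
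\[
 0\le(n)_d\,\E\Big[\prod_{j=1}^dY_{1j}^{2k_j}-\prod_{j=1}^dZ_{1j}^{2k_j}\Big]
 \le\E\Big[1-\Big(\sum_{t=1}^nZ_{1t}^2\Big)^d\Big]\le d\,\delta_n\to0 .
\]
So Lemma~\ref{lem:row} holds for $\Z$ as well, and every tree has the same limit as in \eqref{eq:order}. The moments of $\E F_{\Z\Z'}$ therefore converge to $\mu_k(\alpha,\gamma)$. These determine $H_{\alpha,\gamma}$, which completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AT}
Albrecher, H. and Teugels, J.~L. (2007).
Asymptotic analysis of a measure of variation.
\emph{Theory Probab. Math. Statist.} \textbf{74} 1--10.

\bibitem{BS}
Bai, Z. and Silverstein, J.~W. (2010).
\emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, New York.

\bibitem{BC}
Benaych-Georges, F. and Cabanal-Duvillard, T. (2012).
Marchenko--Pastur theorem and Bercovici--Pata bijections for heavy-tailed or localized vectors.
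\emph{ALEA} \textbf{9} 685--715. arXiv:1204.5154.

\bibitem{BGT}
Bingham, N.~H., Goldie, C.~M. and Teugels, J.~L. (1987).
\emph{Regular Variation}. Cambridge Univ. Press, Cambridge.

\bibitem{BCC}
Bordenave, C., Caputo, P. and Chafa\"i, D. (2011).
Spectrum of non-Hermitian heavy tailed random matrices.
\emph{Comm. Math. Phys.} \textbf{307} 513--560.

\bibitem{DHY}
Dong, Z., Heiny, J. and Yao, J. (2026).
Quadratic form of heavy-tailed self-normalized random vector with applications in $\alpha$-heavy \MP\ law.
arXiv:2603.07132.

\bibitem{FJT}
Fuchs, A., Joffe, A. and Teugels, J.~L. (2001).
Expectation of the ratio of the sum of squares to the square of the sum: exact and asymptotic results.
\emph{Teor. Veroyatnost. i Primenen.} \textbf{46} 297--310.

\bibitem{GL}
Guntuboyina, A. and Leeb, H. (2009).
Concentration of the spectral measure of large Wishart matrices with dependent entries.
\emph{Electron. Commun. Probab.} \textbf{14} 334--342.

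\bibitem{HL}
Heiny, J. and Louvaris, M. (2026).
Spectrum of non-Hermitian self-normalized random matrices with heavy tails.
arXiv:2611.17064.

\bibitem{HM}
Heiny, J. and Mikosch, T. (2018).
Almost sure convergence of the largest and smallest eigenvalues of high-dimensional sample correlation matrices.
\emph{Stochastic Process. Appl.} \textbf{128} 2779--2815.

\bibitem{HY}
Heiny, J. and Yao, J. (2022).
Limiting distributions for eigenvalues of sample correlation matrices from heavy-tailed populations.
\emph{Ann. Statist.} \textbf{50} 3249--3280. arXiv:2003.03857.

\bibitem{Jiang}
Jiang, T. (2004).
The limiting distributions of eigenvalues of sample correlation matrices.
\emph{Sankhy\=a} \textbf{66} 35--48.

\bibitem{Kreweras}
Kreweras, G. (1972).
Sur les partitions non crois\'ees d'un cycle.
\emph{Discrete Math.} \textbf{1} 333--350.

\bibitem{MP}
Mar\v{c}enko, V.~A. and Pastur, L.~A. (1967).
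Distribution of eigenvalues for some sets of random matrices.
\emph{Math. USSR-Sb.} \textbf{1} 457--483.

\bibitem{McD}
McDiarmid, C. (1989).
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989} 148--188. Cambridge Univ. Press, Cambridge.

\bibitem{Mirsky}
Mirsky, L. (1960).
Symmetric gauge functions and unitarily invariant norms.
\emph{Quart. J. Math. Oxford Ser. (2)} \textbf{11} 50--59.

\bibitem{Pitman}
Pitman, J. (2006).
\emph{Combinatorial Stochastic Processes}. Lecture Notes in Math. \textbf{1875}. Springer, Berlin.

\bibitem{Zakharevich}
Zakharevich, I. (2006).
A generalization of Wigner's law.
\emph{Comm. Math. Phys.} \textbf{268} 403--414.

\end{thebibliography}

\end{document}
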